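\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Sharp weak-type inequalities for Hilbert and Riesz transforms
of complex-valued functions}
\author{Claude}
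\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Davis's constant is the weak-type $(1,1)$ norm of the
Hilbert transform on complex-valued functions, and on functions with
values in any Hilbert space. The real and complex weak-type $(p,p)$
norms coincide if and only if $1\le p\le2$. For $3/2\le p\le2$, the
same sharp constant holds for each Riesz transform of complex-valued
functions on $\R^n$. We lift Janakiraman's strip potential
\cite{Janakiraman} to several complex variables, and decompose the
lifted function by the compensated superposition of \cite{BHVp}.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In 1974, Davis \cite{Davis} found the best constant in Kolmogorov's
weak-type $(1,1)$ inequality for the Hilbert transform $H$ of a
real-valued function. Janakiraman \cite{Janakiraman} extended this to
weak type $(p,p)$ for $1\le p\le2$. Ba\~nuelos, Hormozi, and Volberg
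\cite{BHV,BHVp} recently showed that each Riesz transform has the same
constants, in every dimension. All of these theorems assume that the
input is real-valued.

For strong $L^p$ norms that assumption is harmless, by the averaging
argument of Marcinkiewicz and Zygmund \cite{MZ}. Averaging does not
preserve weak-type constants, and to our knowledge the complex constant
in Kolmogorov's inequality has remained undetermined. Burkholder's
theorem on differential subordination \cite{Burkholder} bounds it by
$2$. The obstacle method of Ouyang, Spector, and Stockdale \cite{OSS}
gives the bound $2$ for Riesz transforms; see \cite[Section~3]{BHVBS}
for a form of that method which allows Hilbert-valued inputs. Here we
determine the complex constant for $H$ and identify the exponents for
which the real and complex constants agree.

There are two main steps. We first show that Janakiraman's potential,
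evaluated at $\sqrt{z_1^2+\dots+z_d^2}$, is a Bellman function for
$\R^d$-valued inputs. For $d=2$ we then write this function as a
positive superposition of Davis functions, over both translations and
directions. The idea of integrating translated Davis inequalities,
with a compensation supplied by the mean, is due to \cite{BHVp}, and we
quote the prescribed-mean inequality from there. The new point in the
second step is the positivity of the weight.

For $1\le p\le2$, Janakiraman's constant is $K_p=a_p^{-1}$, where
\begin{equation}\label{eq:K}
 a_p=\frac12\int_\R|s|^p\sech\Bigl(\frac{\pi s}2\Bigr)\,ds
 =\frac{2^{p+2}\Gamma(p+1)}{\pi^{p+1}}
   \sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)^{p+1}}.
\end{equation}
Thus $K_1\approx1.347$ is Davis's constant and $K_2=1$. The letter
$\mu$ stands for Lebesgue measure on $\R^n$ or for the Haar probability
measure on $\T^n$. We write $R_j=-\partial_j(-\Delta)^{-1/2}$, with
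$R_j1=0$ on the torus, so that $R_1=H$ when $n=1$. These operators act
coordinatewise on vector-valued functions. Complex Hilbert spaces are
regarded as real ones; in particular, complex-valued inputs are
$\R^2$-valued inputs.

\begin{theorem}\label{thm:hilbert}
Let $\Omega=\R$ or $\Omega=\T$.
\begin{enumerate}
\item[\textup{(a)}] If $1\le p\le2$ and $\cH$ is a nonzero real or
complex Hilbert space, then every $f\in L^p(\Omega;\cH)$ satisfies
\begin{equation}\label{eq:hilbert}
 \lambda^p\mu\{|Hf|>\lambda\}\le K_p\|f\|_p^p,\qquad\lambda>0,
\end{equation}
and $K_p$ cannot be decreased.
\item[\textup{(b)}] If $2<p<\infty$, the weak-type $(p,p)$ norm of $H$
on $L^p(\Omega;\C)$ is strictly larger than its weak-type $(p,p)$ norm
on $L^p(\Omega;\R)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:riesz}
Let $3/2\le p\le2$, $1\le j\le n$, and $\Omega=\R^n$ or $\Omega=\T^n$.
Then every $f\in L^p(\Omega;\C)$ satisfies
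\begin{equation}\label{eq:riesz}
 \lambda^p\mu\{|R_jf|>\lambda\}\le K_p\|f\|_p^p,\qquad\lambda>0,
\end{equation}
and $K_p$ cannot be decreased for any $n$ or $j$.
\end{theorem}

Both upper bounds come from the integral estimate in
Proposition~\ref{prop:integral}. For the conjugate function we also
obtain a general complexification principle,
Proposition~\ref{prop:transfer}. Theorem~\ref{thm:hilbert} settles the
comparison of real and complex constants for $H$ at every exponent.
For $n\ge2$ and $1\le p<3/2$, we do not determine the complex constant
of $R_j$; see Remark~\ref{rem:below}.

The quoted results are collected in Section~\ref{sec:inputs}.
Section~\ref{sec:lift} constructs the vector Bellman function, and
Section~\ref{sec:superposition} decomposes it into Davis functions.
The upper bounds are completed in Section~\ref{sec:classical}.
Section~\ref{sec:sharpness} treats the optimality of $K_p$ and proves
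Theorem~\ref{thm:hilbert}(b).

\section{Analytic inputs}\label{sec:inputs}

Scalar arguments are written $\zeta=\xi+i\eta$, and we identify $\zeta$
with $(\xi,\eta)$. Vector arguments are written $z=x+iy\in\C^d$, with
$x,y\in\R^d$. The product $z\cdot z'=\sum_kz_kz_k'$ is bilinear.

\subsection{The strip potential}

Let $\Pi=\{|\eta|<1\}$. The Poisson kernels of its upper and lower
boundary lines, seen from $i\eta$, are
\begin{equation}\label{eq:kernels}
 \mathsf P^\pm_\eta(s)=
 \frac14\,\frac{\cos(\pi\eta/2)}{\cosh(\pi s/2)\mp\sin(\pi\eta/2)}.
\end{equation}
They have masses $(1\pm\eta)/2$. Put
$\mathsf P_\eta=\mathsf P^+_\eta+\mathsf P^-_\eta$. The Fourier
transform of $\mathsf P_0$ is $\sech t$. For $1\le p\le2$, define
\[
 u_p(\xi,\eta)=\int_\R|\xi+s|^p\,\mathsf P_\eta(s)\,ds\quad(|\eta|<1),
 \qquad u_p(\xi,\eta)=|\xi|^p\quad(|\eta|\ge1),
\]
and let $\Phi_p(t)=a_p-u_p(0,t)$ for $t\ge0$.

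\begin{lemma}[{\cite{Janakiraman}; see \cite[Section~2]{BHV} and
\cite[Section~4]{BHVp}}]\label{lem:potential}
The function $u_p$ is continuous and subharmonic on $\C$, harmonic in
$\Pi$, even in each variable, and convex in $\xi$. Moreover,
\begin{equation}\label{eq:obstacle}
 |\xi|^p\le u_p(\xi,\eta)\le|\xi|^p+a_p-\Phi_p(|\eta|),\qquad
 u_p(\xi,0)\ge u_p(0,0)=a_p.
\end{equation}
The function $\Phi_p$ is nonnegative and equals $a_p$ on $[1,\infty)$.
\end{lemma}

Since $\partial_\eta^2u_p=-\partial_\xi^2u_p\le0$ in $\Pi$, the function
$u_p$ is nonincreasing in $|\eta|$.

\subsection{The Davis inequality with prescribed mean}

\begin{lemma}[{\cite[Propositions~3.3 and~5.1]{BHVp}}]\label{lem:mean}
If $h$ is a real trigonometric polynomial on $\T^n$ with mean
$\mathfrak m$, then
\begin{equation}\label{eq:mean}
 \int_{\T^n}u_1(h,R_jh)\,d\mu\ge u_1(\mathfrak m,0).
\end{equation}
\end{lemma}

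On the torus, \cite[(5.2)]{BHVp} with $\lambda=1$ is this inequality
with $u_p$ in place of $u_1$, for $1<p\le2$. Bounded convergence as
$p\downarrow1$ gives the form stated here.

\subsection{Disc envelopes}

\begin{lemma}[{Poletsky \cite{Poletsky}; see also \cite{BS}}]
\label{lem:disc}
Let $O:\C^d\to\R$ be upper semicontinuous, and put
\[
 \mathcal EO(z)=\inf\Bigl\{\int_\T O(Z(e^{i\theta}))\,d\mu(\theta):
 Z:\C\to\C^d\text{ a polynomial},\ Z(0)=z\Bigr\}.
\]
Then $\mathcal EO\le O$, and $\mathcal EO$ is plurisubharmonic or
identically $-\infty$.
\end{lemma}

The theorem is often stated for maps holomorphic near the closed disc.
Taylor approximation and upper semicontinuity show that the two infima
agree. Polynomials $Z$ with $Z(0)\in\R^d$ correspond exactly to
$\R^d$-valued trigonometric polynomials $f$, through $Z=f+iHf$ on the
circle. The point $Z(0)$ is the mean of $f$.

\section{A Bellman function for vector-valued inputs}\label{sec:lift}

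For a complex function $f=A+\overline B$, with $A,B$ analytic and zero
at the origin, the associated $\C^2$-valued map satisfies
$Z\cdot Z=4AB$. Subharmonic functions of this product were used by
Hollenbeck and Verbitsky \cite{HV} to compute the $L^p$ norm of the
Riesz projection. The next lemma shows that a substitution of this kind
respects every obstacle of the form \eqref{eq:scalar-obstacle}.

\begin{lemma}\label{lem:lift}
Let $\varphi,\psi:[0,\infty)\to[0,\infty)$, with $\varphi$ continuous
and concave. Suppose that $v$ is subharmonic on $\C$, that
$v(-\zeta)=v(\zeta)$, and that
\begin{equation}\label{eq:scalar-obstacle}
 v(\xi+i\eta)\le\varphi(\xi^2)-\psi(|\eta|).
\end{equation}
Then $V(z)=v(\sqrt{z\cdot z})$ is well defined and plurisubharmonic on
$\C^d$, and
\begin{equation}\label{eq:vector-obstacle}
 V(x+iy)\le\varphi(|x|^2)-\psi(|y|).
\end{equation}
\end{lemma}

\begin{proof}
By evenness, $w\mapsto v(\sqrt w)$ is single-valued and upper
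semicontinuous. It is subharmonic away from zero. Its mean over
$|w|=r^2$ equals the mean of $v$ over $|\zeta|=r$, so the submean
inequality also holds at zero. Composition with the polynomial
$z\cdot z$ is therefore plurisubharmonic.

Fix $z=x+iy$, put $b=|y|$, and let $\xi_0+i\eta_0$ be a square root of
$z\cdot z$. Taking the real part and the modulus of $z\cdot z$ gives
\begin{equation}\label{eq:hyperbola}
 \xi_0^2-\eta_0^2=|x|^2-b^2,\qquad
 \xi_0^2+\eta_0^2\le|x|^2+b^2.
\end{equation}
Subtracting, we find
\begin{equation}\label{eq:height}
 |\eta_0|\le|y|.
\end{equation}
If equality holds, then $\xi_0^2=|x|^2$, and \eqref{eq:vector-obstacle}
is \eqref{eq:scalar-obstacle}.

Suppose that $|\eta_0|<b$. Then $|x|>0$, so there is an affine majorant
$\alpha+\beta s$ of $\varphi(s)$ with equality at $s=|x|^2$. The
function
\[
 v(\xi+i\eta)-\alpha-\beta(\xi^2+b^2-\eta^2)+\psi(b)
\]
is subharmonic. By \eqref{eq:scalar-obstacle}, it is at most
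$\psi(b)-\psi(|\eta|)-\beta(b^2-\eta^2)$. Hence it is bounded above on
the strip $|\eta|\le b$ and nonpositive on the two boundary lines. The
Phragm\'en--Lindel\"of principle makes it nonpositive throughout the
strip. Evaluate at $\xi_0+i\eta_0$, where
$\xi_0^2+b^2-\eta_0^2=|x|^2$ by \eqref{eq:hyperbola}.
\end{proof}

We apply the lemma with $v=u_p-a_p$, $\varphi(s)=s^{p/2}$, and
$\psi=\Phi_p$. Concavity of $\varphi$ is where $p\le2$ is needed.
We obtain a continuous plurisubharmonic function
\begin{equation}\label{eq:Vp}
 V_p(z)=u_p(\sqrt{z\cdot z})-a_p
\end{equation}
such that, for all $x,y\in\R^d$,
\begin{equation}\label{eq:Vp-bounds}
 V_p(x+iy)\le|x|^p-\Phi_p(|y|),\qquad V_p(x)=u_p(|x|,0)-a_p\ge0.
\end{equation}

\begin{proposition}\label{prop:circle}
Let $1\le p\le2$, and let $f$ be an $\R^d$-valued trigonometric
polynomial on $\T$ with mean $\mathfrak m$. Then
\[
 \int_\T\Phi_p(|Hf|)\,d\mu\le\|f\|_p^p-V_p(\mathfrak m)\le\|f\|_p^p.
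\]
\end{proposition}

\begin{proof}
Let $Z$ be the polynomial with boundary values $f+iHf$. Since
$V_p\circ Z$ is subharmonic,
$V_p(\mathfrak m)\le\int_\T V_p(f+iHf)\,d\mu$.
Now use \eqref{eq:Vp-bounds}.
\end{proof}

The same argument applies when no explicit scalar Bellman function is
available.

\begin{proposition}\label{prop:transfer}
Let $\varphi,\psi$ be as in Lemma~\ref{lem:lift}, with $\psi$ lower
semicontinuous. If
\begin{equation}\label{eq:transfer}
 \int_\T\psi(|Hf|)\,d\mu\le\int_\T\varphi(|f|^2)\,d\mu
\end{equation}
holds for all real trigonometric polynomials, then it holds for all
$\R^d$-valued trigonometric polynomials, for every $d$.
\end{proposition}

\begin{proof}
Put $O(\xi+i\eta)=\varphi(\xi^2)-\psi(|\eta|)$ and $v=\mathcal EO$.
The hypothesis says that $v\ge0$ on the real axis. By
Lemma~\ref{lem:disc}, $v$ is a subharmonic minorant of $O$, and it is
even because $O$ is. The function $V$ of Lemma~\ref{lem:lift} is then
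nonnegative on $\R^d$. Apply the submean inequality as in
Proposition~\ref{prop:circle}.
\end{proof}

\section{Compensated translates and directions}
\label{sec:superposition}

When $n\ge2$, the function $f+iR_jf$ is no longer an analytic boundary
value. We replace the submean inequality by Lemma~\ref{lem:mean},
applied to the real inputs $f\cdot e\pm r$.

In the three lemmas below, $3/2<p<2$ and $q=2-p\in(0,1/2)$.
Let $\sigma$ be the uniform probability measure on the unit circle
$S^1\subset\R^2$. Let $\Psi$ be analytic in $\Pi$, with
$\Re\Psi=u_p-a_p$ and $\Psi(0)=0$. It is even and real on the real axis,
and so is its Schl\"omilch transform
\begin{equation}\label{eq:Psi0}
 \Psi_0(\zeta)=\zeta\int_0^1\frac{\Psi'(s\zeta)}{\sqrt{1-s^2}}\,ds.
\end{equation}
This classical transform inverts averaging over directions:
\begin{equation}\label{eq:directions}
 \int_{S^1}\Psi_0(z\cdot e)\,d\sigma(e)=\Psi(\sqrt{z\cdot z}),
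 \qquad z=x+iy\in\C^2,\quad|y|<1.
\end{equation}
Indeed, put $I_m=\int_0^{\pi/2}\sin^m\theta\,d\theta$. For $m\ge1$,
the operation \eqref{eq:Psi0} multiplies $\zeta^{2m}$ by $2mI_{2m-1}$,
while $\int(z\cdot e)^{2m}d\sigma=\frac2\pi I_{2m}(z\cdot z)^m$.
Wallis's identity $2mI_{2m-1}I_{2m}=\pi/2$ proves
\eqref{eq:directions} near zero. Both sides are holomorphic for
$|y|<1$, by \eqref{eq:height}, so the identity holds there.

We shall prove that $\Re\Psi_0$ is convex along the boundary of $\Pi$.
For $0<\gamma<1$, put
\[
 h_\gamma(\xi,\eta)=\int_\R|\xi+s|^{-\gamma}\,\mathsf P_\eta(s)\,ds.
\]

\begin{lemma}\label{lem:half-plane}
For $\xi\in\R$ and $0<\eta<1$,
\[
 h_{1/2}(\xi,\eta)\le\eta^{-3/2}\sqrt2\,\Re(1-\eta+i\xi)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $\delta=1-\eta$ and $h^+=\sqrt2\,\Re(\delta+i\xi)^{-1/2}$.
This is the Poisson integral of $|\xi|^{-1/2}$ in the half-plane
$\eta<1$. That half-plane contains $\Pi$, so its Poisson kernel
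dominates $\mathsf P_\eta^+$. Consequently
\[
 h_{1/2}\le h^++I,\qquad
 I=\int_\R|\xi+s|^{-1/2}\,\mathsf P^-_\eta(s)\,ds.
\]
The kernel $\mathsf P_\eta^-$ has mass $\delta/2$ and maximum
$\frac14\tan(\pi\delta/4)\le\delta/4$. By rearrangement,
\[
 I\le\frac\delta4\int_{-1}^1|s|^{-1/2}\,ds=\delta.
\]
The kernel is also even and decreasing in $|s|$, and hence is a mixture
of uniform densities on intervals $[-a,a]$. The average of
$|\xi+s|^{-1/2}$ over such an interval is at most $2a^{-1/2}$. For
$a<|\xi|$ it equals $2/(\sqrt{|\xi|+a}+\sqrt{|\xi|-a})$. Thus it never
exceeds $2|\xi|^{-1/2}$, and $I\le\delta|\xi|^{-1/2}$.

Since $h^+\ge|\delta+i\xi|^{-1/2}\ge(1+\xi^2)^{-1/4}$, these two bounds
give $I\le2^{1/4}\delta h^+$. Finally,
$1+2^{1/4}\delta\le1+\frac32\delta\le(1-\delta)^{-3/2}$.
\end{proof}

\begin{lemma}\label{lem:positive}
The functions $\Psi_0$ and $\Psi_0'$ extend continuously to
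$\overline\Pi$, with polynomial growth. The even function
$\ell(\xi)=\Re\Psi_0(\xi\pm i)$ has a locally absolutely continuous
derivative, and $\ell''(\xi)\ge0$ for $\xi\ne0$.
\end{lemma}

\begin{proof}
\emph{Boundary regularity.}
Put $G=\Psi''/(p(p-1))$, so that $\Re G=h_q$. Taking Fourier transforms
on the real axis and continuing analytically gives
\[
 G(\zeta)=\frac{\sec(\pi q/2)}{\Gamma(q)}
 \int_0^\infty t^{q-1}\cos(t\zeta)\sech t\,dt.
\]
Because $\sech t=2e^{-t}-e^{-2t}\sech t$, we have
\begin{equation}\label{eq:G}
 G(\zeta)=\sec(\pi q/2)\bigl[(1+i\zeta)^{-q}+(1-i\zeta)^{-q}\bigr]
 +G_1(\zeta),
\end{equation}
where $G_1$ is bounded and analytic for $|\eta|<2$. In particular, $G$
continues analytically across $\partial\Pi\setminus\{\pm i\}$.
If $\rho(\zeta)$ is the distance from $\zeta$ to $\{\pm i\}$, then
$|G|+|G'|\le C(1+\rho^{-q-1})$ on $\overline\Pi\setminus\{\pm i\}$.

Two differentiations of \eqref{eq:Psi0} give
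\begin{equation}\label{eq:second}
 \frac{\Psi_0''(\zeta)}{p(p-1)}
 =\int_0^1\frac{\partial_s[s^2G(s\zeta)]}{\sqrt{1-s^2}}\,ds,
\end{equation}
and this formula extends analytically across the boundary away from
$\pm i$. For $\zeta\in\overline\Pi$ we always have
$\rho(s\zeta)\ge1-s$. The triangle inequality then gives
$4\rho(s\zeta)\ge\rho(\zeta)+1-s$ when $|\zeta|\le2$, and
$\rho(s\zeta)\ge1/3$ when $|\zeta|\ge2$. It follows that
\[
 |\Psi_0''(\zeta)|\le C\bigl(|\zeta|+\rho(\zeta)^{-q-1/2}\bigr).
\]
As $q+1/2<1$, integration along segments proves the regularity
assertions.

\emph{Positivity.}
Consider absolutely continuous functions $D$ on $[0,1]$ that vanish at
zero and are smooth near one. Integration by parts gives
\[
 \Lambda[D]:=\int_0^1\frac{D'(s)}{\sqrt{1-s^2}}\,ds
 =D(1)+\int_0^1\frac{(D(1)-D(s))\,s}{(1-s^2)^{3/2}}\,ds.
\]
Therefore
\begin{equation}\label{eq:order}
 D_1\le D_2\ \text{ and }\ D_1(1)=D_2(1)
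 \quad\Longrightarrow\quad\Lambda[D_1]\ge\Lambda[D_2].
\end{equation}
Fix $\xi>0$ and put $D_1(s)=\xi^qs^2h_q(s\xi,s)$. Then $D_1(1)=1$, and
\eqref{eq:second} says that $\xi^q\ell''(\xi)=p(p-1)\Lambda[D_1]$.
Apply the inequality $t^{2q}\le1-2q+2qt$ under the integral defining
$h_q$, and then use Lemma~\ref{lem:half-plane}. We obtain
\[
 D_1(s)\le(1-2q)s^2+2q\sqrt\xi\,s^2h_{1/2}(s\xi,s)
 \le(1-2q)s^2+2q\sqrt\xi\,D_*(s),
\]
where $D_*(s)=\sqrt2\,\Re(s^{-1}-1+i\xi)^{-1/2}$. The last expression
equals one at $s=1$, and $\Lambda[s^2]=2$. By \eqref{eq:order}, it
remains to show that $\Lambda[D_*]\ge0$.

The substitution $t=s^{-1}-1$ yields
\[
 \Lambda[D_*]=\frac1{\sqrt2}\int_0^\infty N(t)\,\omega(t)\,dt,\qquad
 N(t)=\frac{\Re(t+i\xi)^{-3/2}}{\sqrt t},\quad
 \omega(t)=\frac{1+t}{\sqrt{2+t}}.
\]
The function $N$ is negative for $t<t_0=\xi/\sqrt3$ and positive for
$t>t_0$. A beta integral gives
$\int_0^\infty N\,dt=\Re(2/(i\xi))=0$. Since $\omega$ is increasing,
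\[
 \int_0^\infty N\omega\,dt
 =\int_0^\infty N(t)\bigl(\omega(t)-\omega(t_0)\bigr)\,dt\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:superposition}
The integral
\begin{equation}\label{eq:w}
 w(\xi,\eta)=\frac12\int_0^\infty
 \bigl[u_1(\xi+r,\eta)+u_1(\xi-r,\eta)-2u_1(r,0)\bigr]\ell''(r)\,dr
\end{equation}
converges absolutely, and the integral of the absolute value is locally
bounded in $(\xi,\eta)$. For all $x,y\in\R^2$,
\begin{equation}\label{eq:w-obstacle}
 \int_{S^1}w(x\cdot e,y\cdot e)\,d\sigma(e)\le|x|^p-\Phi_p(|y|).
\end{equation}
\end{lemma}

\begin{proof}
The first part follows \cite[Lemma~4.2]{BHVp}, with $\ell$ replacing the
power function. Since $\ell$ is even, Taylor's formula reads
\[
 \ell(\xi)-\ell(0)=\frac12\int_0^\infty
 \bigl(|\xi+r|+|\xi-r|-2r\bigr)\ell''(r)\,dr.
\]
The integrand is nonnegative by Lemma~\ref{lem:positive}. That lemma
also shows that $\Re\Psi_0$ is the Poisson integral of $\ell$ in $\Pi$.
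Hence, for $|\eta|\le1$, Tonelli's theorem gives
\[
 \Re\Psi_0(\xi+i\eta)-\ell(0)=\frac12\int_0^\infty
 \bigl[u_1(\xi+r,\eta)+u_1(\xi-r,\eta)-2r\bigr]\ell''(r)\,dr.
\]
This integrand is nonnegative, and does not depend on $\eta$ when
$|\eta|\ge1$. Subtracting the same identity at the origin proves the
convergence assertion and shows that $w=\Re\Psi_0$ on $\overline\Pi$.

Let $W(x,y)$ denote the left side of \eqref{eq:w-obstacle}. By
\eqref{eq:directions} and continuity,
\[
 W(x,y)=V_p(x+iy)\qquad\text{for }|y|\le1.
\]
In that range, \eqref{eq:w-obstacle} is \eqref{eq:Vp-bounds}.
Since $\ell''\ge0$, the function $w$ is nonincreasing in $|\eta|$, like
$u_1$. For $|y|>1$ we therefore have
\[
 W(x,y)\le W(x,y/|y|)\le|x|^p-a_p=|x|^p-\Phi_p(|y|).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:torus}
If $3/2\le p\le2$ and $f$ is an $\R^2$-valued trigonometric polynomial
on $\T^n$, then
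\[
 \int_{\T^n}\Phi_p(|R_jf|)\,d\mu\le\|f\|_p^p.
\]
\end{proposition}

\begin{proof}
Both sides are continuous in $p$, so we may assume $3/2<p<2$.
Fix $e\in S^1$, put $h=f\cdot e$, and let $\mathfrak m$ be the mean of
$h$. The operator $R_j$ annihilates constants. Lemma~\ref{lem:mean},
applied to $h+r$ and to $h-r$, gives
\[
 \begin{split}
 &\int_{\T^n}\bigl[u_1(h+r,R_jh)+u_1(h-r,R_jh)-2u_1(r,0)\bigr]\,d\mu\\
 &\qquad\ge u_1(r+\mathfrak m,0)+u_1(r-\mathfrak m,0)-2u_1(r,0)\ge0,
 \end{split}
\]
where we used the evenness and convexity of $u_1(\cdot,0)$. Integrate
against $\frac12\ell''(r)\,dr$. Lemma~\ref{lem:superposition} justifies
Fubini's theorem, and we obtain
\[
 \int_{\T^n}w(f\cdot e,R_jf\cdot e)\,d\mu\ge0.
\]
Average over $e$ and apply \eqref{eq:w-obstacle}.
\end{proof}

\section{Passage to general inputs and Euclidean space}
\label{sec:classical}

\begin{proposition}\label{prop:integral}
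Let $\Omega=\T^n$ or $\R^n$. Assume either that $n=1$, $1\le p\le2$,
and $\cH$ is any Hilbert space, or that $3/2\le p\le2$ and $\cH=\C$.
Then, for $f\in L^p(\Omega;\cH)$ and $\lambda>0$,
\begin{equation}\label{eq:integral}
 \lambda^p\int_\Omega\Phi_p(|R_jf|/\lambda)\,d\mu\le\|f\|_p^p.
\end{equation}
\end{proposition}

\begin{proof}
Because $\Phi_p\ge a_p\one_{[1,\infty)}$, estimate \eqref{eq:integral}
implies the weak-type inequality with coefficient $K_p$. Suppose that
\eqref{eq:integral} holds on a dense linear subspace of $L^p$. If $f_k$
in that subspace converge to $f$, the weak-type inequality shows that
$R_jf_k$ is Cauchy in measure. Its limit is independent of the
approximation and is the usual $R_jf$. Fatou's lemma along an almost
everywhere convergent subsequence then gives \eqref{eq:integral} for
$f$. It is thus enough to treat a dense subspace, and by homogeneity
we may take $\lambda=1$.

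\emph{The torus.}
Trigonometric polynomials are dense, and each takes values in a
finite-dimensional subspace of $\cH$. Propositions~\ref{prop:circle}
and~\ref{prop:torus} apply.

\emph{Euclidean space.}
Take $f\in C_c^\infty(\R^n;\R^d)$, with $d=2$ in the second case.
Let $f_L$ be its periodization with period $L$ in every variable, and
let $R_{j,L}$ be the Riesz transform of the corresponding torus.
For large $L$, the torus estimate becomes
\[
 \int_{[-L/2,L/2)^n}\Phi_p(|R_{j,L}f_L|)\,dx\le\|f\|_p^p.
\]
The Fourier series of $R_{j,L}f_L(x)$ is a Riemann sum, with mesh
$2\pi/L$, for the Fourier integral of $R_jf(x)$. The integrand is
bounded, continuous off the origin, and rapidly decreasing. Hence
$R_{j,L}f_L\to R_jf$ pointwise, as in \cite[Section~5]{BHVp}.
Fatou's lemma completes the proof.
\end{proof}

This proves \eqref{eq:hilbert} and \eqref{eq:riesz}. We also record a
consequence of Proposition~\ref{prop:transfer}. At $p=1$, it extends
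the sharp real constants in Kolmogorov's $L^\alpha$ inequality, studied
by Davis \cite{Davis76}, to complex inputs.

\begin{corollary}\label{cor:kolmogorov}
Let $1\le p\le2$ and $0<\alpha<p$. The best constant $C$ in
$\|Hf\|_{L^\alpha(\T)}\le C\|f\|_{L^p(\T)}$ is the same for real-valued
functions and for functions with values in any nonzero Hilbert space.
\end{corollary}

\begin{proof}
Let $C$ be the real constant. For every $\tau>0$, Young's inequality
gives \eqref{eq:transfer} for real inputs, with
\[
 \psi(t)=t^\alpha,\qquad
 \varphi(s)=C^\alpha\Bigl[\frac\alpha p\,\tau^{\alpha-p}s^{p/2}
 +\Bigl(1-\frac\alpha p\Bigr)\tau^\alpha\Bigr].
\]
Apply Proposition~\ref{prop:transfer} and take $\tau=\|f\|_p$.
The approximation argument above extends the result from trigonometric
polynomials to $L^p$. The reverse comparison follows by restricting to
a real line in the Hilbert space.
\end{proof}

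\section{Sharpness}\label{sec:sharpness}

The constant $K_p$ is already optimal for real-valued inputs, on $\R^n$
and on $\T^n$ \cite[Theorem~1.1]{BHVp}. This completes the proofs of
Theorem~\ref{thm:hilbert}(a) and Theorem~\ref{thm:riesz}.

For $p>2$, the difference between real and complex inputs arises near
the points $\pm i$. From the point $i(1-\delta)$, a disc using a second
coordinate reaches the level set at a cost of order $\delta^{p/2}$.
Scalar discs incur a cost of order at least $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}\textup{(b)}]
We begin with the circle. Let $1/c$ be the best coefficient in the
weak-type $(p,p)$ inequality for complex inputs. On both $\C$ and
$\C^2$, put
\[
 O(x+iy)=|x|^p-c\,\one_{\{|y|>1\}}.
\]
Form the envelope $\mathcal EO$ on $\C^2$, and let
$v(\zeta)=\mathcal EO(\zeta,0)$. By Lemma~\ref{lem:disc}, $v$ is
subharmonic and $-c\le v\le O$. The definition of $c$ gives $v\ge0$ on
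the real axis.

\emph{A disc in two variables.}
For $1/2\le|\eta|<1$, put $r=2\sqrt{1-\eta^2}$ and $b=r^2/(4\eta)$, and
consider
\[
 Z(e^{i\theta})=\bigl(i\eta+ibe^{2i\theta},\,re^{i\theta}\bigr).
\]
On the circle,
\[
 \begin{gathered}
 |\Im Z|^2=(\eta+b\cos2\theta)^2+r^2\sin^2\theta\ge\eta^2+r^2/2>1,\\
 |\Re Z|^2\le b^2+r^2\le2r^2\le16(1-|\eta|).
 \end{gathered}
\]
Consequently
\begin{equation}\label{eq:cheap}
 v(i\eta)\le-c+4^p(1-|\eta|)^{p/2}.
\end{equation}

\emph{A larger scalar minorant.}
Choose $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi=1$ on
$[-1,1]$. Set
\[
 v_0(\xi+i\eta)=|\xi|^p-c
 +\eps\chi(\xi)\cosh(\pi\xi/2)\cos(\pi\eta/2)\one_{\{|\eta|<1\}}.
\]
Inside $\Pi$, the Laplacian of the last term vanishes for $|\xi|\le1$
and is bounded by a constant times $\eps$. For $|\xi|\ge1$, the
Laplacian of $|\xi|^p$ is at least $p(p-1)$. The submean inequality
holds on $\partial\Pi$ because $v_0\ge|\xi|^p-c$, with equality there.
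We may therefore fix $\eps>0$ so that $v_0$ is subharmonic and
$v_0\le O$. Put $v_1=\max(v,v_0)$, another subharmonic minorant of $O$.

Let $M=(2c)^{1/p}$, and define
\[
 Q=\{|\xi|\le M+1,\ \delta\le1-|\eta|\le3\delta\},\qquad
 B=Q\cap\{\xi=0\}.
\]
We claim that, for a sufficiently small $\delta>0$, there is $\gamma>0$
such that
\begin{equation}\label{eq:gaps}
 v_1-v\ge\gamma\ \text{ on }B,\qquad O-v_1\ge\gamma\ \text{ on }Q.
\end{equation}
The first bound follows from \eqref{eq:cheap}, since
$v_0(i\eta)\ge-c+\eps(1-|\eta|)$ and $p>2$. For the second, take a point
in the upper half of $Q$ and majorize $v_1$ by the Poisson integral of
$O$ in the strip $1-4\delta<\eta<1+\delta$. This is permitted because
$v_1\le|\xi|^p$. The upper line has harmonic measure at least $1/5$.
The Poisson integral of $|\xi|^p$ tends to $|\xi|^p$ as
$\delta\downarrow0$, uniformly for $|\xi|\le M+1$. Thus
$v_1\le|\xi|^p-c/10=O-c/10$ at our point if $\delta$ is small.
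The lower half of $Q$ is treated in the same way.

\emph{Improvement for real inputs.}
Let $f$ be a nonconstant real trigonometric polynomial with mean
$\mathfrak m$, and put $m=\mu\{|Hf|>1\}$. By conformal invariance, there
are a planar Brownian motion $\zeta_t$ started at $\mathfrak m$ and a
stopping time $\tau$ such that $\zeta_{t\wedge\tau}$ is bounded and
$\zeta_\tau$ has the law of $f+iHf$. Let $S$ be the first time that
$|\Im\zeta_t|=1-2\delta$, and let $T$ be the hitting time of $B$.
By Doob's maximal inequality, the event
$A=\{S\le\tau,\ |\Re\zeta_S|\le M\}$ satisfies
\[
 \PP(A)\ge m-M^{-p}\|f\|_p^p.
\]
From any point with $|\xi|\le M$ and $|\eta|=1-2\delta$, Brownian motion
hits $B$ before leaving $Q$ with probability at least some
$\kappa=\kappa(M,\delta)>0$. If this happens after time $S$ on the event
$A$, then either $T\le\tau$ or $\zeta_\tau\in Q$. The strong Markov
property gives
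\[
 \PP(T\le\tau)+\PP(\zeta_\tau\in Q)\ge\kappa\PP(A).
\]
Both $v(\zeta_{t\wedge\tau})$ and $v_1(\zeta_{t\wedge\tau})$ are bounded
submartingales \cite{Doob}. Optional stopping and \eqref{eq:gaps} yield
\[
 \begin{split}
 \|f\|_p^p-cm=\E\,O(\zeta_\tau)
 &\ge\gamma\PP(\zeta_\tau\in Q)+\E\,v_1(\zeta_{T\wedge\tau})\\
 &\ge\gamma\PP(\zeta_\tau\in Q)+\gamma\PP(T\le\tau)+v(\mathfrak m)\\
 &\ge\gamma\kappa\Bigl(m-\frac{\|f\|_p^p}{2c}\Bigr).
 \end{split}
\]
By scaling and density, the real weak-type coefficient is at most
\[
 \frac{1+\gamma\kappa/(2c)}{c+\gamma\kappa}<\frac1c.
\]

\emph{The line.}
If all inputs are required to have mean zero, the preceding proof uses
only $v(0)\ge0$. The strict inequality therefore also holds between the
real and complex mean-zero constants on $\T$. For either scalar field,
the mean-zero constant on $\T$ equals the constant on $\R$, as we now
check.

Periodization, as in Proposition~\ref{prop:integral}, bounds the line
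constant by the mean-zero circle constant, because mean-zero test
functions are dense in $L^p(\R)$. For the converse we use the truncation
in \cite[Lemma~6.1]{BHVp}. If $g$ is a mean-zero trigonometric
polynomial and $F_N=g\one_{[-\pi N,\pi N]}$, integration by parts gives
\[
 |H_\R F_N(x)-H_\T g(x)|\le\frac{C_g}{\pi N-|x|},\qquad|x|<\pi N.
\]
Apply the line inequality to $F_N$, divide by $2\pi N$, and let
$N\to\infty$. This gives the circle inequality for $g$ with the same
coefficient.
\end{proof}

\begin{remark}[Complex extremals]\label{rem:extremals}
Let $g_*(\theta)=\frac2\pi\log|\cot(\theta/2)|$ be the real extremal,
for which $Hg_*=\sgn(\sin\theta)$ and $\|g_*\|_p^p=a_p$.
Multiplication by $e^{i\theta}$ preserves the sign of every frequency of
$g_*(2\theta)$. Hence $f(\theta)=e^{i\theta}g_*(2\theta)$ satisfies
$Hf=e^{i\theta}\sgn(\sin2\theta)$. It gives equality in
\eqref{eq:integral} at $\lambda=1$, although its values do not lie on a
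line.
\end{remark}

\begin{remark}[Riesz transforms for $p<3/2$]\label{rem:below}
The superposition of Section~\ref{sec:superposition} cannot be continued
below $p=3/2$. The function $\Psi_0$ is the only even analytic solution
of \eqref{eq:directions}. For $1<p<3/2$, formulas \eqref{eq:G} and
\eqref{eq:second} show that $\Psi_0''(i\eta)$ grows like
$(1-\eta)^{p-5/2}$ as $\eta\uparrow1$. By Harnack's inequality this is
too fast for $\Re\Psi_0''$ to be nonnegative in $\Pi$. This limits the
method but does not give a counterexample. We do not know whether
\eqref{eq:riesz} holds for complex inputs when $n\ge2$ and
$1\le p<3/2$.
\end{remark}

\end{document}
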